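\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Open Question}
\numberwithin{equation}{section}

\newcommand{\B}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\type}{type}

\title{Extracting Almost All the Entropy from Bit-Fixing Sources\\ Near the Ramsey Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oblivious bit-fixing source consists of $n$ bits, of which $k$ are uniformly random and the rest are fixed. Cohen and Shinkar (ICALP 2015) showed that nearly all $k$ bits can be extracted deterministically when $k\ge(1+o(1))\log\log n$, and that Ramsey's theorem limits the output to $\frac12\log k+O(1)$ bits when $k$ is below about $\sqrt{\log^* n}$.

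We show that the Ramsey barrier is the true one, up to a polynomial. For all $n$, $k$ and $\ep$, there is an extractor with error $\ep$ and output length $k-\mathrm{poly}(\log^*n,\log k,1/\ep)$. Thus the entropy at which the optimal output length passes from $O(\log k)$ to $(1-o(1))k$ is $(\log^*n)^{\Theta(1)}$. The construction is not explicit.
\end{abstract}

\noindent{\bf Keywords:} randomness extractor, bit-fixing source, exposure-resilient function, Ramsey theory, polynomial method

\section{Introduction}

A deterministic extractor is a single function that turns every source in a given class into nearly uniform bits. One of the first classes to be studied was that of \emph{oblivious bit-fixing sources} \cite{CGH,BBR}, in which an adversary fixes all but $k$ of $n$ bits and the remaining bits are uniform. Extractors for this class are also called \emph{resilient functions}. Explicit constructions that output almost all the entropy are known for polylogarithmic $k$ \cite{GRS,Rao} and for $k=\widetilde O(\log n)$ \cite{DF}. For arbitrary $k$, Kamp and Zuckerman \cite{KZ} extract about $\frac12\log k$ bits.

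Reshef and Vadhan \cite{RV} showed that a random function stops being an extractor when $k$ falls below $\log n$. They asked whether $\Omega(k)$ bits can nevertheless be extracted in that range. Cohen and Shinkar \cite{CS} answered yes for $k\ge(1+o(1))\log\log n$, where they extract $k-O(1)$ bits. They also proved that if $n$ exceeds a tower of height $k^2$, then no more than $\frac12\log k+O(1)$ bits can be extracted.

This leaves the range between $\log^*n$ and $\log\log n$. Pudl\'ak and R\"odl \cite{PR} made progress on \emph{zero-fixing} sources, where every fixed bit is $0$. They extract $\Omega(k)$ bits when $k$ is at least the $i$-times iterated logarithm of $n$, with a constant that decays exponentially in $i$. They left general bit-fixing sources below $\log\log n$ open, and that problem motivated the study of Ramsey numbers of daisies in \cite{PRS}.

Our main result covers almost the whole of this range.

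\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $2\le k\le n$ and $0<\ep\le1/2$, there is an $\ep$-extractor $f\colon\B^n\to\B^m$ for $(n,k)$ oblivious bit-fixing sources with
\[
m\ \ge\ k-\left(\frac{\log^*n\cdot\log k}{\ep}\right)^{C}.
\]
\end{theorem}

The theorem has the following consequences.
\begin{itemize}
\item For all large $k\ge(\log^*n)^{6C}$, one can extract $k-\sqrt k$ bits with error $k^{-1/(6C)}$. Together with the impossibility result of \cite{CS}, this shows that the threshold for extracting $\Omega(k)$ bits and the threshold for extracting $(1-o(1))k$ bits are both $(\log^*n)^{\Theta(1)}$.
\item The same parameters hold for zero-fixing sources, which improves the entropy requirement and the output length of \cite{PR}.
\item The same parameters hold for adaptive exposure-resilient functions, since a uniform string becomes a bit-fixing source once we condition on the bits an adversary has read. This answers the second open question of \cite{RV}, which asked for output length $\Omega(k)$ with $k<\log\log n$.
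\end{itemize}
We make no claim of efficient computability, and we have not optimized $C$.

\paragraph{Techniques.}
We give every set of at most $k$ positions a \emph{type}, drawn from a set whose size is bounded in terms of $k$. We then consider polynomials in which the coefficient of a monomial depends only on its type. Fixing input bits can alter the lower-order terms of such a polynomial, but it preserves the top-degree terms in the free variables. This observation was used for a Ramsey bound in \cite{PRS}.

The core of the proof shows that, after multiplication by functions of a few free variables, these top-degree forms span nearly as many dimensions as all polynomials of degree slightly below $k/2$. A dimension count in the spirit of Smolensky \cite{Smo} then shows that a few random polynomials of this kind are almost injective on every source. As in \cite{CS}, a random function is applied last.

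\section{Preliminaries}

Logarithms are base $2$, a \emph{pair} is a two-element set, and $\binom k{\le j}=\sum_{i\le j}\binom ki$.

\begin{definition}[Bit-Fixing Source, Extractor]
An \emph{$(n,k)$ oblivious bit-fixing source} is the uniform distribution on a subcube of $\B^n$ with a set $S$ of $k$ free positions. A function $f\colon\B^n\to\B^m$ is an \emph{$\ep$-extractor} for these sources if it maps each of them to within statistical distance $\ep$ of uniform.
\end{definition}

Fix $n,k,\ep$, and put $\ell=\log^*n$ and $Q=\ell\log k/\ep$. We call a quantity \emph{small} if it is at most $Q^{O(1)}$, with an absolute exponent that does not depend on $C$. Theorem~\ref{thm:main} is trivial unless $k>Q^C$. We may therefore assume that $k$ exceeds any small quantity that arises.

For a finite set $S$, let
\[
\A_S=\F_2[x_i:i\in S]/(x_i^2:i\in S).
\]
This graded algebra has the basis $x^T=\prod_{i\in T}x_i$, for $T\subseteq S$. For subspaces $U,V$, we write $UV$ for the span of all products.

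Let $P_j(S)$ be the space of functions $\B^S\to\F_2$ of degree at most $j$. For a space $W$ of functions, let $\Top_j(W)\subseteq\A_S$ consist of the degree-$j$ parts of the members of $W\cap P_j(S)$. Put $\Top(W)=\bigoplus_j\Top_j(W)$, so that $\dim\Top(W)=\dim W$.

\begin{lemma}\label{lem:top}
Let $H\subseteq S$. For $\xi\in\B^H$, let $W_\xi$ be the space of restrictions of members of $W$ to $x_H=\xi$. Then $\sum_\xi\dim W_\xi\ge\dim(\A_H\Top(W))$.
\end{lemma}
\begin{proof}
The span $W'$ of the functions $x^Tv$, for $T\subseteq H$ and $v\in W$, has dimension $\sum_\xi\dim W_\xi$. If $v\in P_j(S)$ has degree-$j$ part $u$, then the degree-$(j+|T|)$ part of $x^Tv$ is the product $x^Tu$ in $\A_S$. Hence $\Top(W')\supseteq\A_H\Top(W)$.
\end{proof}

The next lemma is known \cite{KS,NW}. Its short proof is recalled in the appendix.

\begin{lemma}\label{lem:hilbert}
Let $A\subseteq\B^N$ have density $\alpha$. Over any field, the multilinear polynomials of degree at most $j$ that vanish on $A$ form a space of dimension at most $(1-\alpha)\binom N{\le j}$.
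\end{lemma}

We also use Hoeffding's inequality \cite{Hoe}. A sum of independent variables with values in $[0,a_i]$ deviates from its mean by $z$ or more with probability at most $2\exp(-2z^2/\sum a_i^2)$. With all $a_i=1$, the same bound holds for sampling without replacement.

\section{Naming and comparing positions}

The type of a set will record two kinds of information: the values of hash functions keyed by its own elements, and the outcomes of certain comparisons.

\subsection{Keyed hash functions}

A function \emph{separates} a pair if it takes different values on its two elements. The first lemma is a form of the grid Ramsey problem that comes from Shelah's cube lemma \cite{She}. The colorings of Conlon, Fox, Lee and Sudakov \cite{CFLS} for that problem use too many colors for our purposes, so we give a different construction.

\begin{lemma}\label{lem:two}
For $N\ge4$, there are functions $\psi_e\colon[N]\to[O(\log^3N)]$, one for each pair $e\subseteq[N]$, with the following property. For any pairs $e,e'$, possibly equal or overlapping, either $\psi_e$ separates $e'$ or $\psi_{e'}$ separates $e$.
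\end{lemma}
\begin{proof}
Take the complete binary tree of depth $T=4\lceil\log N\rceil+2$, and put an independent random function $g_u\colon[N]\to\F_2$ at each node $u$. The \emph{path of $(y,z)$} starts at the root and moves from $u$ to its child number $g_u(y)+g_u(z)$. For a pair $e$, let $\mathcal T_e$ be the subtree of nodes that have no proper ancestor $u$ for which $g_u$ separates $e$.

For $e=\{a,b\}$, the paths of $(a,z)$ and $(b,z)$ reach the same leaf $u$ of $\mathcal T_e$. Define $\psi_e(z)=(u,g_u(z))$.

Now let $e'=\{a',b'\}$. Except with probability $2^{-T}$, the path of $(a,a')$ contains a node of depth less than $T$ that separates $e$ or $e'$. Let $u$ be the first such node. By symmetry, suppose that it separates $e'$. The paths of $(a,a')$ and $(a,b')$ both reach $u$, and $u\in\mathcal T_e$. If $u$ is a leaf of $\mathcal T_e$, then $\psi_e(a')$ and $\psi_e(b')$ differ in their second coordinates. Otherwise the two paths part at $u$ and reach different leaves of $\mathcal T_e$. So the required property fails with probability at most $N^42^{-T}\le1/4$.

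It remains to bound the range. The number $Z_i$ of nodes of $\mathcal T_e$ at depth $i$ is a critical branching process. Its offspring generating function maps $1+x$ to $1+x+x^2/2$. Since $1/c+1/(2c^2)\le1/(c-1/2)$, induction gives
\[
\mathrm E\left[(1+1/T)^{Z_i}\right]\le1+\frac1{T-i/2}\le2\qquad(i\le T).
\]
Thus $\Pr[Z_i\ge T^2]\le2^{1-T}$. With probability more than $1/2$, every $\mathcal T_e$ has at most $(T+1)T^2$ nodes. Fix an outcome with both properties, and number the values of each $\psi_e$ separately.
\end{proof}

\begin{lemma}\label{lem:keys}
There are an integer $t=O(\ell\log2\ell)$ and functions $\eta_\kappa\colon[n]\to[2^{O(\ell)}]$, indexed by keys $\kappa\in[n]^{2t}$, with the following property. Say that a set $\Lambda$ \emph{separates} a pair if some $\eta_\kappa$ with $\kappa\in\Lambda^{2t}$ does. Then every list of $16t$ pairs contains at most $t$ pairs whose union separates all $16t$.
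\end{lemma}
\begin{proof}
Choose an integer $\lambda=O(\log2\ell)$ with $2^\lambda>32\ell\lambda$, and put $t=2\ell\lambda$. By Lemma~\ref{lem:two} and averaging, any list of pairs in $[N]$ has a member $e$ such that $\psi_e$ separates more than half of the list. Hence a list of $16t<2^\lambda$ pairs has members $e_1,\dots,e_\lambda$ such that $(\psi_{e_1},\dots,\psi_{e_\lambda})$ separates the whole list.

This map takes the list to a list of pairs in a universe of size $N'=O(\log^3N)^\lambda$. Repeat for $2\ell$ rounds, starting from $N=n$. The composite map depends only on the $t$ original pairs that were selected, and these form the key. If a key does not describe a valid composite, let $\eta_\kappa$ be constant.

Two rounds replace $\mu=\log N$ by $O(\lambda^2+\lambda\log\log\mu)$, which is at most $\max\{\log\mu,O(\lambda^2)\}$. So the final universe has size $2^{O(\lambda^2)}\le2^{O(\ell)}$.
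\end{proof}

By symmetry, if $16t$ pairs are drawn independently from any one distribution, then the last is separated by the union of the others with probability at least $15/16$. This is the usual argument for sample compression \cite{LW}. We use it to find a supply of keys that survives random thinning. Define
\begin{equation}\label{eq:par}
\rho=\left\lceil\log\frac{k^2}\ep\right\rceil,\quad
w=\left\lceil\Big(\frac{512\rho^2t}{\ep}\Big)^2\right\rceil,\quad
K=\left\lceil\frac{4\rho w(256\rho t)^2}{\ep}\right\rceil,\quad
p=\frac{256\rho t}K,
\end{equation}
and put $\nu=66\rho K^2$. All of these are small.

\begin{lemma}\label{lem:pool}
Every $k$-set $S$ has a nonempty subset $X$ with $|X|\le\nu$, and a family $\mathcal M$ of at most $\rho K$ disjoint pairs in $X$, with the following property. If each member of $\mathcal M$ is kept independently with probability $p/4$, then with probability at least $1-\ep$ the union of the kept pairs separates every pair in $S\setminus X$.
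\end{lemma}
\begin{proof}
Put $q=64t/K$. Call a pair \emph{handled} if, when members of $\mathcal M$ are kept with probability $q$, their union separates it with probability at least $1/2$. Start with $X$ and $\mathcal M$ empty. We describe a round that halves the set $\mathcal G$ of unhandled pairs in $S\setminus X$.

First add to $X$ every position that lies in more than $|\mathcal G|/(32K^2)$ members of $\mathcal G$. There are at most $64K^2$ of these. If this halves $\mathcal G$, the round ends. Otherwise draw $K$ pairs independently and uniformly from the remaining set $\mathcal G'$. Each position lies in at most a $1/(16K^2)$ fraction of $\mathcal G'$, so the drawn pairs are disjoint with probability at least $15/16$.

Keep each drawn pair with probability $q$. By Chebyshev's inequality, at least $16t$ are kept with probability at least $15/16$. Their union therefore fails to separate a fresh uniform member of $\mathcal G'$ with probability at most $1/8$. Hence the drawn pairs leave an expected fraction at most $1/4$ of $\mathcal G'$ unhandled. Some draw is thus disjoint and handles at least half of $\mathcal G'$. Add its pairs to $\mathcal M$ and their elements to $X$.

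After at most $\rho$ rounds, $\mathcal G$ is empty. A sample of rate $p/4=\rho q$ stochastically contains the union of $\rho$ independent samples of rate $q$. It therefore fails on some pair of $S\setminus X$ with probability at most $k^22^{-\rho}\le\ep$.
\end{proof}

\subsection{Comparison tests}

Let $\delta(a,b)$ be the number of binary digits of the bitwise sum $a\oplus b$, with $\delta(a,a)=0$. This is the function used in the Erd\H os--Hajnal stepping-up method \cite{EHR}. Define $\varphi_0(u)=u$ and
\[
\varphi_j(u;y_1,\dots,y_j)=\delta\big(\varphi_{j-1}(u;y_1,\dots,y_{j-1}),\ \varphi_{j-1}(y_j;y_1,\dots,y_{j-1})\big).
\]
Fix $J=O(\ell)$ such that $\varphi_J$ takes values in $\{0,1,2\}$ on arguments from $[n]$, and put $G=J+2$. For $0\le j<J$, the $j$-th \emph{test} is the Boolean function of $(u,v,z,y_1,\dots,y_j)$ that equals $1$ when
\[
\delta\big(\varphi_j(u;y),\varphi_j(v;y)\big)>\delta\big(\varphi_j(v;y),\varphi_j(z;y)\big).
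\]

\begin{lemma}\label{lem:tests}
Consider an increasing sequence of $(5J+6)b$ positions, and call $b$ consecutive terms a \emph{block}. For some $g\le G$, there are blocks $A_1<\dots<A_g$, blocks $A'_1<\dots<A'_g$, and a test that, with its arguments suitably permuted, is identically $1$ on $\prod A_i$ and identically $0$ on $\prod A'_i$.
\end{lemma}
\begin{proof}
Suppose not. For $j=0,\dots,J$, we construct an interval $I_j$ of at least $(5(J-j)+6)b$ terms, and disjoint blocks $T_1,\dots,T_j$ outside it, with the following property. On $I_j$, the function $\varphi_j(\cdot\,;y)$ is the same for all $y\in\prod T_i$, is monotone, and takes each value fewer than $2b$ times. For $j=0$ we take the whole sequence. For $j=J$ the property is impossible, since only three values are available.

Given $I_j$, start with $I=I_j$. While $|I|\ge4b$, split $I$ into two intervals according to the highest binary digit on which $\varphi_j$ varies, and delete the shorter interval. The shorter one has fewer than $2b$ terms. Otherwise we could take blocks $B_1<B_2$ in the left interval and $B_3<B_4$ in the right. With $y\in\prod T_i$, the $j$-th test would then be $0$ on $B_1\times B_2\times B_3$ and $1$ on $B_2\times B_3\times B_4$.

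The process ends with $2b<|I|<4b$. Take blocks $B_2<B_3$ in $I$. If at least $b$ terms had been deleted on each side, we could take blocks $B_1$ and $B_4$ of deleted terms on the left and the right. The test would be $1$ on $B_1\times B_2\times B_3$ and $0$ on $B_2\times B_3\times B_4$. So at least $|I_j|-5b$ terms were deleted on one side. Let these form $I_{j+1}$, and put $T_{j+1}=B_2$.

For $u\in I_{j+1}$, the value $\varphi_{j+1}(u;y)$ is the index of the digit at which $u$ was deleted. This index decreases with each deletion, so the required property holds.
\end{proof}

\subsection{Types}

\begin{definition}[Type]
Let $R=\{r_1<\dots<r_j\}\subseteq[n]$ with $j\le k$. The \emph{type} of $R$ records $j$, all values $\eta_\kappa(r)$ with $\kappa\in R^{2t}$ and $r\in R$, and the outcomes of all tests on tuples from $R$. In this record, each element $r_i$ is referred to only by its index $i$.
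\end{definition}

The type of a set determines the types of its subsets. The number $\Theta$ of types is at most $2^{k^{O(t)}}$, so $\log\log\Theta$ is small. For a $k$-set $S$, define
\[
U_j(S)=\Big\{\sum_{T\subseteq S,\ |T|=j}c(\type T)\,x^T\ :\ c\text{ maps types to }\F_2\Big\}\subseteq\A_S,
\]
and let $U_{\le j}(S)=\bigoplus_{i\le j}U_i(S)$.

\section{The dimension bound}

This section proves the main technical statement.

\begin{proposition}\label{prop:dim}
There is a small integer $h$ such that every $k$-set $S$ has a subset $H$ with $|H|\le h$ and the following property. With $Y=S\setminus H$, for every $d\le|Y|$,
\[
\dim\big(\A_H\,U_{\le d+h}(S)\big)\ \ge\ (1-4\ep)\,2^{|H|}\sum_{|Y|/3\le j\le d}\binom{|Y|}j.
\]
\end{proposition}

The plan is to differentiate the forms in $U_{\le d+h}(S)$ along a set $\Lambda$ that separates all pairs in $Y$. The types then identify subsets of $Y$, and we obtain individual monomials. Done directly, each derivative would cost a factor of $2$ in dimension.

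We avoid this loss by a random walk along lists of variables. The walk needs the beginning of each list to be recognizable from types, and the first two subsections arrange this.

\subsection{The lists}

Fix $S$, and take $X$ and $\mathcal M$ from Lemma~\ref{lem:pool}. Put
\[
s=(2w+1)\nu,\qquad\gamma=\frac1{8G(\nu+1)}.
\]
Choose a small integer $\Delta$ such that
\begin{equation}\label{eq:Delta}
4k^{s+1}(2/3)^{\Delta-s}\le\ep/2.
\end{equation}
Then choose a small integer $b\ge\max\{8G(w+3\Delta),\,40G\Delta/\gamma\}$ such that
\begin{equation}\label{eq:b}
2k\exp(-b/30)+(2k^2)^s\cdot2Gk^2\exp\big(-\gamma^2b/(20G^2)\big)\le\ep/2.
\end{equation}

Arrange $S$ clockwise on a circle in increasing order. Call a maximal arc of $S\setminus X$ \emph{long} if it has at least $(10J+12+G)b$ elements. There is a long arc because $k$ is large. The elements of $X$ between consecutive long arcs form a \emph{group}. We carry out the following construction for each group. Different groups use disjoint parts of the circle.

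The $(10J+12)b$ elements just before the group contain an increasing run of half that length. Apply Lemma~\ref{lem:tests} to this run. Also let $C_1,\dots,C_g$ be successive blocks of $b$ elements just after the group. The mean of the test over $\prod C_i$ differs by at least $1/2$ from its value on one of the two products in the lemma. Call that product $\prod A_i$.

Replace $A_g,A_{g-1},\dots$ by $C_g,C_{g-1},\dots$ one at a time. For some $i$, the function
\[
\sigma(y)=\text{mean of the test over }A_1\times\dots\times A_{i-1}\times\{y\}\times C_{i+1}\times\dots\times C_g
\]
has means $\mu$ on $A_i$ and $\mu'$ on $C_i$ that differ by at least $1/(2G)$. Negating the test if necessary, assume $\mu<\mu'$. Call the $g-1$ blocks in the definition of $\sigma$ the \emph{reference blocks}.

By Markov's inequality, at least $b/(8G)$ elements of $A_i$ have $\sigma\le\mu+1/(8G)$. Choose $w+3\Delta$ of them as the \emph{left margin}. Likewise, choose $w+3\Delta$ elements of $C_i$ with $\sigma\ge\mu'-1/(8G)$ as the \emph{right margin}. These two bounds are at least $1/(4G)$ apart. So there is a threshold $\theta$ between them with $|\sigma(y)-\theta|\ge\gamma$ for every $y$ in the group or its margins. Call such a $y$ \emph{high} if $\sigma(y)>\theta$, and \emph{low} otherwise. The left margin is low and the right margin is high.

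\emph{Discard} every element of the arc from $A_i$ to $C_i$, inclusive, that is in neither the group nor a margin. Form two ordered \emph{lists}:
\begin{itemize}
\item the high elements of the group, followed by the nearest $w$ elements of the right margin, in clockwise order;
\item the low elements of the group, followed by the nearest $w$ elements of the left margin, in counterclockwise order.
\end{itemize}
The other $3\Delta$ elements of a margin form its \emph{outer part}.

Let $S'$ be the set of elements not discarded, and let $L$ be the union of all lists. Put $Y=S'\setminus L$ and $H=S\setminus Y$. Then $X\subseteq L$, $|L|\le s$, and $|H|$ is small. The reference blocks and the outer parts are arcs of $S'$ contained in $Y$.

\subsection{Sets of the same type}

Fix a set $\Lambda\subseteq L$ that separates every pair in $Y$. For $Z\subseteq Y$, write $R=\Lambda\cup Z=\{r_1<r_2<\cdots\}$. A \emph{copy} of $R$ is a set $R'=\{r'_1<r'_2<\cdots\}\subseteq S'$ of the same type. In particular, $R$ is a copy of itself.

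Call a subset of $S'$ \emph{unrepresentative} if it meets every reference block in at least $b/10$ elements, and replacing the reference blocks by their intersections with it changes $\sigma(y)$ by $\gamma/2$ or more for some group and some $y\in S'$. Call $Z$ \emph{regular} if the following hold.
\begin{itemize}
\item[(a)] For every copy $R'$ and every $i$, the ranks of $r_i$ and $r'_i$ in $S'$ differ by at most $\Delta$.
\item[(b)] $Z$ has at least $b/5$ elements in each reference block, and it meets the middle third of each outer part.
\item[(c)] No copy of $R$ is unrepresentative.
\end{itemize}

\begin{lemma}\label{lem:regular}
For each $j\ge|Y|/3$, all but an $\ep$ fraction of the $j$-subsets of $Y$ are regular.
\end{lemma}
\begin{proof}
Let $Z$ be a uniform $j$-subset of $Y$. It avoids any given $a$ elements of $Y$ with probability at most $(2/3)^a$.

For (a), let the \emph{name} of $y$ be $(\eta_\kappa(y))_{\kappa\in\Lambda^{2t}}$. The elements of $Y$ have distinct names. A copy induces a map $\iota\colon\Lambda\to S'$ by $r_i\mapsto r'_i$. Let the \emph{$\iota$-name} of $y$ be $(\eta_{\iota(\kappa)}(y))_{\kappa\in\Lambda^{2t}}$. Equality of types says that the name of $r_i$ is the $\iota$-name of $r'_i$.

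Suppose that $r'_i$ has rank $q$ and $r_i$ has rank greater than $q+\Delta$. Then the name of every element of $Z$ of rank at most $q+\Delta$ is among the $\iota$-names of the first $q$ elements of $S'$. But $Y$ has at least $q+\Delta-s$ elements of rank at most $q+\Delta$. So $Z$ avoids a set of at least $\Delta-s$ elements that depends only on $(\iota,q)$. Displacement in the other direction is symmetric. Hence (a) fails with probability at most $2k^{s+1}(2/3)^{\Delta-s}$.

By Hoeffding's inequality, (b) fails with probability at most $2k\exp(-b/30)+k(2/3)^\Delta$.

For (c), take a uniform subset of $S'$ of size $j+|\Lambda|$, and condition on the sizes of its intersections with the reference blocks. These intersections are then independent uniform samples. Replace the blocks by their samples one at a time, and apply Hoeffding's inequality with tolerance $\gamma/(2G)$ at each step. The subset is unrepresentative with probability at most $2Gk^2\exp(-\gamma^2b/(20G^2))$.

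A given set is a copy of $\Lambda\cup Z$ for at most $k^s$ sets $Z$. Indeed, once the indices of $\Lambda$ are specified, the type gives the names of all elements of $Z$. Also, $\binom{|S'|}{j+|\Lambda|}\le(2k)^s\binom{|Y|}j$. So (c) fails with probability at most the second term in \eqref{eq:b}. The lemma now follows from \eqref{eq:Delta} and \eqref{eq:b}.
\end{proof}

Fix a regular $Z$. In the middle third of each outer part, choose an element $r_i\in Z$. For a copy $R'$, call the corresponding element $r'_i$ an \emph{anchor}. By (a), it lies in the same outer part.

For each group, consider the open arc of $S'$ that runs clockwise from the left anchor to the right anchor. Its high elements in clockwise order form one \emph{lane} of $R'$. Its low elements in counterclockwise order form another. Since the left margin is low and the right margin is high, \emph{each list is an initial segment of the corresponding lane, for every copy $R'$}.

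\begin{lemma}\label{lem:recognize}
For a copy $R'$ and $y\in S'$, the type of $R'\cup\{y\}$, together with the indices of $R'$ and $y$ in that set, determines which lane of $R'$ contains $y$, if any. It also determines which elements of $R'$ precede $y$ in that lane.
\end{lemma}
\begin{proof}
The indices of the anchors do not depend on the copy. So the relative order of the elements determines whether $y$ lies between the two anchors of a group. It remains to decide whether such a $y$ is high or low.

In the definition of $\sigma(y)$, replace each reference block $B$ by $B'=\{r'_i:r_i\in B\}$. The resulting estimate can be read from the type. By (a) and (b), $|B'|\ge b/5$, and $B'$ differs from $R'\cap B$ in at most $4\Delta$ elements. So $|R'\cap B|\ge b/10$, and the uniform distributions on $B'$ and $R'\cap B$ are at distance at most $20\Delta/b\le\gamma/(2G)$.

By (c), the estimate differs from $\sigma(y)$ by less than $\gamma$. It therefore falls on the correct side of $\theta$. The same procedure classifies the elements of $R'$.
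\end{proof}

Introduce a formal variable $\tau_{q,i}$ for each list $q$ and each $i\ge0$. If $y\notin R'$ lies in lane $q$ and is preceded there by exactly $i$ elements of $R'$, put $\tau(R',y)=\tau_{q,i}$. Define
\begin{equation}\label{eq:Phi}
\Phi_R=\sum_{\text{copies }R'}x^{R'}\prod_{\substack{y\notin R'\\ y\text{ in a lane of }R'}}\big(1+\tau(R',y)\,x_y\big).
\end{equation}
This is a polynomial in the $\tau_{q,i}$ with coefficients in $\A_{S'}$.

Consider the coefficient of a monomial in the $\tau_{q,i}$. In it, the coefficient of $x^T$ counts, modulo $2$, the copies $R'\subseteq T$ for which the elements of $T\setminus R'$ carry the prescribed variables. By Lemma~\ref{lem:recognize}, this count depends only on the type of $T$. The lanes have total length at most $s+6\Delta\nu$. Let $h$ be a small integer that bounds both $|H|$ and $2s+6\Delta\nu$. We have shown:

\begin{lemma}\label{lem:coeff}
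If $Z$ is regular and $|Z|\le d$, then every coefficient of $\Phi_R$ is obtained from a member of $U_{\le d+h}(S)$ by setting the discarded variables to zero.
\end{lemma}

\subsection{The random walk}

The argument below is modeled on the description by ballot sequences of the standard monomials of a slice of the cube \cite{HR}.

\begin{proof}[Proof of Proposition~\ref{prop:dim}]
Start with $N=\A_HU_{\le d+h}(S)$. We eliminate the variables of $H$ one at a time, keeping $N$ closed under multiplication by those that remain. There are two ways to eliminate a variable $x$.
\begin{itemize}
\item To \emph{drop} $x$, replace $N$ by its image under $x\mapsto0$. The kernel of this map contains $xN$, which is isomorphic to the image. So the dimension is at least halved.
\item To \emph{split} on $x$, toss a fair coin. On $0$, replace $N$ by the subspace of its members that do not involve $x$. On $1$, replace $N$ by $\partial_xN$, where $\partial_x$ takes the coefficient of $x$. These are the kernel and image of one linear map, so the expected dimension is halved.
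\end{itemize}
For any adaptive strategy, the final space $N^*\subseteq\A_Y$ therefore satisfies
\begin{equation}\label{eq:mart}
\dim\big(\A_HU_{\le d+h}(S)\big)\ge2^{|H|}\,\mathrm E[\dim N^*].
\end{equation}

\medskip\noindent\emph{The strategy.}
Mark each pair of $\mathcal M$, and both of its elements, independently with probability $p$. Toss a coin in advance for each element of $L$. Drop all discarded variables. Then process the lists in turn, each in its own order, while maintaining a \emph{debt} that starts at $0$.
\begin{itemize}
\item At debt $0$, drop an unmarked element, and split on a marked one. If its coin is $1$, put it into $\Lambda$. If its coin is $0$, raise the debt to $1$.
\item At positive debt, split on the next element. Raise the debt by one if its coin is $0$, and lower the debt by one if its coin is $1$.
\end{itemize}

Call the run \emph{successful} if the following three events occur.
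\begin{enumerate}
\item For each marked element with coin $0$, the walk that starts at $1$ and follows the next $w$ coins in its list reaches $0$. These coins exist because every list ends with $w$ margin elements. One such walk fails with probability $\binom w{\lfloor w/2\rfloor}2^{-w}\le w^{-1/2}$. So this event fails with probability at most $2p\rho K/\sqrt w\le\ep$.
\item No two elements of different marked pairs lie within $w$ places of each other in a list. This fails with probability at most $4w\rho Kp^2\le\ep$.
\item The union of the marked pairs whose two coins are both $1$ separates every pair in $Y$. By Lemma~\ref{lem:pool}, this fails with probability at most $\ep$.
\end{enumerate}
In a successful run, the debt is $0$ at the end of each list. By events 1 and 2, both elements of each pair in event 3 are reached at debt $0$, so they enter $\Lambda$. Hence $\Lambda$ separates every pair in $Y$.

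\medskip\noindent\emph{The invariant.}
Fix a successful run, its final set $\Lambda$, and a regular $Z$ with $|Z|\le d$. Put $R=\Lambda\cup Z$. At any point in the run, let $\Phi$ be obtained from \eqref{eq:Phi} as follows. Keep only the copies that agree with $\Lambda$ on the list elements processed so far, and delete all factors that belong to those elements.

Let $x$ be the variable of the next element. Suppose that this element lies in list $q$ and is preceded there by $i$ elements of $\Lambda$, and put $\tau=\tau_{q,i}$. Since the list is an initial segment of the lane of every copy,
\[
\Phi=(1+\tau x)\,\Phi_0+x\,\Phi_1 .
\]
Here $\Phi_0$ collects the copies that omit the element and $\Phi_1$ those that contain it. Neither involves $x$. Moreover, $\Phi_1$ does not involve $\tau$, because in those copies every later element of the lane is preceded by more than $i$ elements of the copy. The next value of $\Phi$ is $\Phi_1$ if the element is in $\Lambda$, and $\Phi_0$ otherwise.

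Write $[a]\Phi$ for the coefficient of $\tau^a$. It is a polynomial in the other formal variables, and we say that it lies in $N$ if all its coefficients do. We claim that
\[
[a]\Phi\text{ lies in }N\text{ whenever }a\text{ is at least the current debt}.
\]
At debt $0$ this says that all coefficients of $\Phi$ lie in $N$, and the variable $\tau$ changes only at such moments. The claim holds initially by Lemma~\ref{lem:coeff}. There are four kinds of step.
\begin{itemize}
\item We drop $x$ at debt $0$. Then $\Phi|_{x=0}=\Phi_0$.
\item The coin is $1$ at debt $0$. Then $\partial_x[0]\Phi=\Phi_1$.
\item The coin is $1$ at debt $u\ge1$. Then $\partial_x[a]\Phi=[a-1]\Phi_0$ for all $a\ge u$.
\item The coin is $0$ at debt $u\ge0$. For $a\ge u+1$, the relation $x^2=0$ gives $[a]\Phi-x\,[a-1]\Phi=[a]\Phi_0$. This lies in $N$ and does not involve $x$.
\end{itemize}
Each step preserves the claim.

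\medskip\noindent\emph{Obtaining the monomials.}
At the end of the run, the constant term of $\Phi$ lies in $N^*$. It is the sum of $x^{R'\setminus\Lambda}$ over the copies $R'$ with $R'\cap L=\Lambda$.

Take such a copy. By Lemma~\ref{lem:recognize}, the map $r_i\mapsto r'_i$ preserves lanes and the order within them. In both $R$ and $R'$, the elements of $\Lambda$ come first in their lanes. So the map fixes $\Lambda$ pointwise. It then preserves names, and names are distinct on $Y$. Hence $R'=R$, and $x^Z\in N^*$.

A run is successful with probability at least $1-3\ep$. The proposition now follows from Lemma~\ref{lem:regular} and \eqref{eq:mart}.
\end{proof}

\section{The extractor}

Increasing $h$ does not affect Proposition~\ref{prop:dim}. So we may assume that $h\ge3$ and that $2^h$ is at least both $\log\Theta$ and $k/\ep$. Put
\[
d=\left\lfloor k/2-5\sqrt{kh}\right\rfloor,\qquad d'=d+h,\qquad D=\binom k{\le d'}.
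\]
Hoeffding's inequality gives $D\le2^{k-40h}$. On the other hand, $d$ is close enough to $k/2$ that a few more degrees hardly change the dimension. The routine proof of the following claim is in the appendix.

\begin{claim}\label{claim:binom}
For $k-h\le k'\le k$, we have $\sum_{k'/3\le j\le d}\binom{k'}j\ge(1-\ep)\binom{k'}{\le d'+1}$.
\end{claim}

\subsection{An almost injective polynomial map}

\begin{lemma}\label{lem:condenser}
There is a map $F\colon\F_2^n\to\F_2^M$ of degree at most $d'$, with $M\le2^{5h}$, that has the following property. Consider any $k$-dimensional subcube, with free set $S$, and let $H$ be given by Proposition~\ref{prop:dim}. Then all but a $12\ep$ fraction of the points $x$ of the subcube are determined within it by $(F(x),x_H)$.
\end{lemma}
\begin{proof}
Put $M_0=\lceil2^hk(\log\Theta+3k)/\ep\rceil$. For each $j\le d'$, choose $M_0$ independent uniform functions $c$ from types to $\F_2$. The coordinates of $F$ are the resulting polynomials
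\[
\sum_{T\subseteq[n],\ |T|=j}c(\type T)\,x^T.
\]
There are at most $kM_0\le2^{5h}$ of them. On a subcube with free set $S$, the degree-$j$ part of such a polynomial is a uniform member of $U_j(S)$, and it does not depend on the fixed bits.

\medskip\noindent\emph{A few random forms capture almost all forms.}
For a given subcube, let $W\subseteq P_{d'}(S)$ consist of the polynomials that are constant on every fiber of $F$ in the subcube. We claim that $F$ can be chosen so that, for every subcube and every $j\le d'$, the space $U_j(S)\cap\Top_j(W)$ has codimension at most $z=\ep2^{-h}D/k$ in $U_j(S)$.

Identify $S$ with $[k]$. There are at most $\Theta^D$ assignments of types to the subsets of size at most $d'$. The space $W$ is defined by at most $D$ equations of the form $v(x)=v(x')$, so it belongs to a fixed family of at most $4^{kD}$ spaces.

Fix an assignment of types, a space $W$ in that family, and a degree $j$ for which the codimension exceeds $z$. If this case arises from $F$, then $W$ contains the restrictions of the coordinates of $F$. So all $M_0$ random forms of degree $j$ lie in $\Top_j(W)$. This has probability less than $2^{-zM_0}$. Since $zM_0\ge D(\log\Theta+3k)$, a union bound proves the claim. Fix such an $F$.

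Now fix a subcube, and put $Y=S\setminus H$ and $D_Y=\binom{|Y|}{\le d'+1}$. Since $D\le2^hD_Y$, the codimensions above sum to at most $\ep D_Y$. Multiplying by $\A_H$ increases a codimension by a factor of at most $2^{|H|}$. By Lemma~\ref{lem:top}, Proposition~\ref{prop:dim} and Claim~\ref{claim:binom}, a uniform $\xi\in\B^H$ satisfies
\begin{equation}\label{eq:W}
\mathrm E_\xi[\dim W_\xi]\ge(1-6\ep)D_Y.
\end{equation}

\medskip\noindent\emph{From dimension to injectivity.}
Fix $\xi$. Let $A_\xi$ be the set of $y\in\B^Y$ such that $F(\xi,y)=F(\xi,y')$ for some $y'\ne y$, and let $\alpha_\xi$ be its density. As in Berlekamp--Welch decoding, we express an unknown function as a ratio of known ones.

Extend scalars to the field with $2^{|Y|}$ elements, and let $\omega$ be a linear form that is injective on $\B^Y$. Put
\[
V=\{v\in W_\xi:\omega v\in W_\xi\}.
\]
This is the kernel of a linear map from $W_\xi$ to $P_{d'+1}(Y)/W_\xi$, so $\dim V\ge2\dim W_\xi-D_Y$.

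If $y\ne y'$ lie in one fiber and $v\in V$, then $v(y)=v(y')$ and $\omega(y)v(y)=\omega(y')v(y')$. This forces $v(y)=0$. So $V$ vanishes on $A_\xi$, and Lemma~\ref{lem:hilbert} gives $\dim V\le(1-\alpha_\xi)D_Y$. Hence $\alpha_\xi\le2(1-\dim W_\xi/D_Y)$. By \eqref{eq:W}, the mean of $\alpha_\xi$ is at most $12\ep$.
\end{proof}

\subsection{The final step}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=k-4h$. Take $F$ from Lemma~\ref{lem:condenser}, choose $\pi\colon\F_2^M\to\B^m$ uniformly at random, and let $f=\pi\circ F$.

Fix a subcube, and call a point \emph{good} if it is determined by $(F(x),x_H)$. Each fiber of $F$ contains at most $2^h$ good points. For a set $T\subseteq\B^m$, the number of good points that $f$ maps into $T$ is a sum of independent contributions, one from each fiber. By Hoeffding's inequality, it deviates from its mean by $\ep2^k$ or more with probability at most
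\[
2\exp(-2\ep^22^{k-h})\le2\exp(-2^{k-3h}).
\]

After we identify $S$ with $[k]$, this event depends only on $T$, on $H$, and on the restriction of $F$ to the subcube. The restriction is described by $MD\le2^{k-35h}$ coefficients. So the number of events is at most
\[
2^{\,2^{k-4h}+k+2^{k-35h}},
\]
and some $\pi$ avoids all of them. At most a $12\ep$ fraction of each subcube is not good, so the resulting $f$ is a $13\ep$-extractor. Replacing $\ep$ by $\ep/13$ keeps $h$ small, which proves the theorem.
\end{proof}

\section{Future work}

Our bounds locate the threshold only up to the exponent of $\log^*n$. Pudl\'ak and R\"odl \cite{PR} show that about $i$ bits must be lost when $k$ is at most the $i$-times iterated logarithm of $n$ and $i\le(1-o(1))k$.

\begin{question}
For constant $\ep$, can one always extract $k-O(\log^*n)$ bits?
\end{question}

The polynomial dependence on $1/\ep$ comes in part from the heavy-tailed return time of the random walk.

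\begin{question}
Is there an extractor with output length $\Omega(k)$ and error $2^{-k^{\Omega(1)}}$ for $k=(\log^*n)^{O(1)}$?
\end{question}

Finally, evaluating $F$ directly involves a sum over $n^{\Theta(k)}$ monomials.

\begin{question}
Can the parameters of Theorem~\ref{thm:main} be achieved in time polynomial in $n$?
\end{question}

\begin{thebibliography}{CFLS}
\bibitem[BBR]{BBR} C. Bennett, G. Brassard and J.-M. Robert. Privacy amplification by public discussion. \emph{SIAM J. Comput.} 17, 1988.
\bibitem[CFLS]{CFLS} D. Conlon, J. Fox, C. Lee and B. Sudakov. On the grid Ramsey problem and related questions. arXiv:1405.6587.
\bibitem[CGH+]{CGH} B. Chor, O. Goldreich, J. H\aa stad, J. Friedman, S. Rudich and R. Smolensky. The bit extraction problem or $t$-resilient functions. \emph{FOCS}, 1985.
\bibitem[CS]{CS} G. Cohen and I. Shinkar. Zero-fixing extractors for sub-logarithmic entropy. \emph{ICALP}, 2015. ECCC TR14-160.
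\bibitem[DF]{DF} D. Doron and O. Fridman. Bit-fixing extractors for almost-logarithmic entropy. \emph{APPROX/RANDOM}, 2025.
\bibitem[EHR]{EHR} P. Erd\H os, A. Hajnal and R. Rado. Partition relations for cardinal numbers. \emph{Acta Math. Acad. Sci. Hungar.} 16, 1965.
\bibitem[GRS]{GRS} A. Gabizon, R. Raz and R. Shaltiel. Deterministic extractors for bit-fixing sources by obtaining an independent seed. \emph{SIAM J. Comput.} 36, 2006.
\bibitem[Hoe]{Hoe} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.
\bibitem[HR]{HR} G. Heged\H us and L. R\'onyai. Gr\"obner bases for complete uniform families. \emph{J. Algebraic Combin.} 17, 2003.
\bibitem[Kle]{Kle} D. Kleitman. Families of non-disjoint subsets. \emph{J. Combin. Theory} 1, 1966.
\bibitem[KS]{KS} P. Keevash and B. Sudakov. Set systems with restricted cross-intersections and the minimum rank of inclusion matrices. \emph{SIAM J. Discrete Math.} 18, 2005.
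\bibitem[KZ]{KZ} J. Kamp and D. Zuckerman. Deterministic extractors for bit-fixing sources and exposure-resilient cryptography. \emph{SIAM J. Comput.} 36, 2006.
\bibitem[LW]{LW} N. Littlestone and M. Warmuth. Relating data compression and learnability. Manuscript, 1986.
\bibitem[NW]{NW} Z. Nie and A. Wang. Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry. \emph{J. Combin. Theory Ser. A} 134, 2015.
\bibitem[PR]{PR} P. Pudl\'ak and V. R\"odl. Extractors for small zero-fixing sources. arXiv:1904.07949.
\bibitem[PRS]{PRS} P. Pudl\'ak, V. R\"odl and M. Sales. On the Ramsey numbers of daisies I. arXiv:2211.10377.
\bibitem[Rao]{Rao} A. Rao. Extractors for low-weight affine sources. \emph{CCC}, 2009.
\bibitem[RV]{RV} Y. Reshef and S. Vadhan. On extractors and exposure-resilient functions for sublogarithmic entropy. arXiv:1003.4029.
\bibitem[She]{She} S. Shelah. Primitive recursive bounds for van der Waerden numbers. \emph{J. Amer. Math. Soc.} 1, 1988.
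\bibitem[Smo]{Smo} R. Smolensky. On representations by low-degree polynomials. \emph{FOCS}, 1993.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:hilbert}}

Order the multilinear monomials by degree and then lexicographically. Call a monomial \emph{standard} if its restriction to $A$ is not a linear combination of the restrictions of earlier monomials. The standard monomials form a basis for the functions on $A$, so there are $\alpha2^N$ of them. Multiplying a linear dependence by a new variable shows that multiples of nonstandard monomials are nonstandard.

The standard monomials therefore form a down-closed family, and so do the monomials of degree at most $j$. Two down-closed families are nonnegatively correlated under the uniform measure \cite{Kle}. So at least $\alpha\binom N{\le j}$ standard monomials have degree at most $j$. Restriction to $A$ thus has at least this rank on polynomials of degree at most $j$. \qed

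\section{Proof of Claim~\ref{claim:binom}}

Put $u=\lfloor\sqrt{k/h}\rfloor$. Since $h/\ep$ is small, we may assume that $u$ exceeds any fixed multiple of $h/\ep$. For $d-u\le j\le d'+1$, we have $|j-k'/2|=O(\sqrt{kh})$. So consecutive coefficients $\binom{k'}j$ in this range have ratio $1+O(\sqrt{h/k})$. The range has length $O(u)$, so all these coefficients agree up to a constant factor.

The $h+1$ terms with $d<j\le d'+1$ therefore make up a fraction $O(h/u)\le\ep/2$ of $\binom{k'}{\le d'+1}$. The terms with $j<k'/3$ sum to at most $2^{0.92k}$, whereas $\binom{k'}d\ge2^{k-O(h)}$. So they also make up a fraction at most $\ep/2$. \qed

\end{document}
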